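# Stability of R-charged D1-branes at all wavelengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the fluctuations of the strongly coupled D1-brane theory at finite temperature with all four R-charges turned on. The gravity dual is a black hole of the three dimensional $U(1)^4$ Einstein-Maxwell-scalar system obtained by consistent truncation of spinning D1-branes. The four charge diffusion constants are, up to a common factor, the eigenvalues of an explicit symmetric matrix, and the same matrix decides thermodynamic stability. Our main result goes beyond the hydrodynamic expansion. We prove that throughout the domain of thermodynamic stability, including its boundary, this system has no growing mode at any momentum. The proof is analytic and keeps the full coupling of the metric, the gauge fields and the scalars. It also applies to the planar four-charge black holes in $AdS_4$. For these it establishes, at the level of modes, the sufficiency part of the Gubser-Mitra conjecture in the model in which the conjecture was first tested.

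## 1. Introduction

Maximally supersymmetric $SU(N)$ Yang-Mills theory in $1+1$ dimensions is described at strong coupling by the near horizon geometry of D1-branes [1]. David, Mahato, Thakur and Wadia [2] evaluated its transport coefficients for a single R-charge and for four equal R-charges. In the single charged case they found that the charge diffusion constant changes sign exactly at the boundary of thermodynamic stability. They left open the transport properties and the stability of the system with four independent charges.

A diffusion constant describes one mode at small frequency and momentum. It does not tell us whether another mode, or the same mode at finite momentum, becomes unstable earlier. Gubser and Mitra [3] conjectured that local thermodynamic stability is both necessary and sufficient for the dynamical stability of a black brane. The two halves of this statement have different status.

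Necessity is well understood. It was proved for large classes of asymptotically flat branes in [4, 5]. In holographic theories it follows from hydrodynamics [6], and Gladden, Ivo, Kovtun and Starinets [7] have treated several charges and verified the result for the D3-brane.

Sufficiency is false in general [8], so it has to be examined model by model. For the four-charge black holes in $AdS_4$, the test in [3] was numerical and was carried out at equal charges, where the metric decouples from the relevant fluctuation. Analytic stability proofs exist for certain black holes with one gauge field and at most one scalar [9, 10]. We know of no proof for the R-charged branes at general charges and momentum.

In this paper we give such a proof for the D1-brane and the M2-brane. Let $l_i$, $i=1,\dots,4$, be the rotation parameters in units of the horizon radius $r_H$, and let $k_i=l_i^2$. Define

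$$
\mathsf D_{ij}=(1-k_i)\,\delta_{ij}+\tfrac13\, l_il_j . \tag{1.1}
$$

The brane is locally thermodynamically stable when $\mathsf D\ge0$. Our results are the following.

1. The charge diffusion constants are the eigenvalues of
$$
\frac{L^3}{2r_H^2\sqrt{\prod_i(1+k_i)}}\;\mathsf D, \tag{1.2}
$$
where $L$ is the length scale of the D1-brane geometry. Each negative eigenvalue gives a growing mode at small momentum.

2. **If $\mathsf D\ge 0$, every source-free mode $e^{-i\omega t+iqz}$ of the $U(1)^4$ system which is regular on the future horizon and has ${\rm Im}\,\omega>0$ is pure gauge. This holds for every real $q$.**

The second statement is the main result. The table shows how the two statements specialize.

| Charges | Eigenvalues of $\mathsf D$ | No growing mode at any $q$ for |
|---|---|---|
| Single | $1-\frac23k,\ 1,\ 1,\ 1$ | $k\le\frac32$ |
| Four equal | $1+\frac13k,\ 1-k,\ 1-k,\ 1-k$ | $k\le1$ |
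| General | roots of (3.5) | $\mathsf D\ge0$ |

**Table 1.** Diffusion and stability of R-charged D1-branes.

The first statement is a short consequence of the conductivity matrix found by Jain [11] for M2-branes. For the second we use the canonical energy method of Hollands and Wald [4], with the split into kinetic and potential energy of Prabhu and Wald [12]. Adding total derivatives to expose positivity is the idea behind the S-deformation of [9]. The new ingredient is the lower bound (5.13) on the potential energy, which holds uniformly in $q$ up to the boundary of stability.

The plan of the paper is as follows. Section 2 introduces the background and its thermodynamics, and section 3 derives (1.2). In section 4 we set up the fluctuations and obtain an energy identity. Section 5 proves the main result. Section 6 treats the M2-brane. Appendix A contains the expansion of the action, and appendix B the gauge fixing and the behaviour at the horizon.

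## 2. The D1-brane with four R-charges

We start from the consistent $S^7$ reduction of [13], which is reproduced in appendix A of [2]. We keep the four Cartan gauge fields and take the scalar matrix to be ${\rm diag}(\Phi_1^{-1},\Phi_1^{-1},\dots,\Phi_4^{-1},\Phi_4^{-1})$. With $L=1$ the action is

$$
\frac1{16\pi G_3}\int d^3x\sqrt{-g}\Big[R-\sum_i\frac{(\partial\Phi_i)^2}{2\Phi_i^2}-\frac14\sum_i\Phi_i^2F_i^2+\sum_{i<j}\frac4{\Phi_i\Phi_j}\Big]. \tag{2.1}
$$

Both actions studied in [2] are truncations of (2.1). In the coordinate $x=r^2$ the spinning D1-brane [14] becomes

$$
ds^2=-\Delta\,dt^2+P\,dz^2+\frac{P}{4\Delta}dx^2,\qquad \Phi_i=\lambda_i,\qquad A_i=-\frac{\sqrt m\,l_i}{\lambda_i}dt, \tag{2.2}
$$

$$
\lambda_i=x+l_i^2,\qquad P=\prod_i\lambda_i,\qquad \Delta=P-mx .
$$

By scaling we place the horizon at $x=1$, so that $\omega$ and $q$ are measured in units of $r_H^2/L^3$. We will use the notation

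$$
y=x-1,\qquad h_i=1+k_i,\qquad m=\prod_ih_i,\qquad S=\sum_i\frac1{\lambda_i},\qquad E=\frac\Delta m . \tag{2.3}
$$

Note that $\lambda_i=h_i+y$. A prime denotes $\partial_x$, and a subscript $H$ denotes a horizon value.

In three dimensions the gauge fields can be traded for scalars through $d\Psi_i=\Phi_i^2*F_i$. The Maxwell term in (2.1) is then replaced by $-\sum_i(\partial\Psi_i)^2/2\Phi_i^2$, and the background has $\Psi_i=2\sqrt m\,l_iz$.

### 2.1 Thermodynamics

The temperature, entropy density, energy density, pressure and charge densities are

$$
T=\frac{\sqrt m}{2\pi}(S_H-1),\qquad s=\frac{\sqrt m}{4G_3},\qquad \epsilon=2p=\frac m{4\pi G_3},\qquad \rho_i=\frac{\sqrt m\,l_i}{8\pi G_3}. \tag{2.4}
$$

We always assume $T>0$. In terms of $\hat s=4G_3s$ and $\hat\rho_i=8\pi G_3\rho_i$, the equation of state at any horizon radius is

$$
4\pi G_3\,\epsilon=\hat s^{-1/2}\prod_i(\hat s^2+\hat\rho_i^2)^{1/4}. \tag{2.5}
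$$

Write a general variation as $\delta\hat s=\sqrt m\,\beta_0$ and $\delta\hat\rho_i=\sqrt m\,(l_i\beta_0+h_if_i)$. Then $\hat s^2+\hat\rho_i^2$ is multiplied by $(1+\beta_0+l_if_i)^2+f_i^2$. Expanding (2.5), the first and second order changes of the energy density are

$$
\frac{\epsilon^{(1)}}\epsilon=\frac{3\beta_0+l\cdot f}2,\qquad
\frac{4\epsilon^{(2)}}\epsilon=f\cdot\mathsf Df+\frac23\Big(\frac{\epsilon^{(1)}}\epsilon\Big)^2 . \tag{2.6}
$$

Thus the Hessian of $\epsilon(s,\rho_i)$ is non-negative if and only if $\mathsf D\ge0$. As a check,

$$
3\det\mathsf D=3-2\sum_ik_i+\sum_{i<j}k_ik_j-k_1k_2k_3k_4,
$$

which is the polynomial found for the M2-brane in [3].

We will need two consequences of $\mathsf D\ge0$. The diagonal entries give

$$
k_i\le\tfrac32 . \tag{2.7}
$$

The $2\times2$ principal minors give $(2-k_i)(2-k_j)\ge1$. By the inequality of arithmetic and geometric means, this implies $h_i+h_j\le4$ for $i\ne j$. Therefore $h_i^{-1}+h_j^{-1}\ge1$ and $h_ih_j\le4$, so each coefficient of $(1+y/h_i)(1+y/h_j)$ is at least that of $(1+y/2)^2$. Since $E=\prod_i(1+y/h_i)-1-y$, we obtain

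$$
E\ge y+\tfrac32y^2+\tfrac12y^3\ge2y^2,\qquad E'\ge1+3y\qquad (y\ge 0). \tag{2.8}
$$

## 3. Hydrodynamics with four charges

The system (2.1) is the circle reduction of the M2-brane system, as we recall in section 6. The argument of [15, 2] then gives the sound speed $1/\sqrt2$ and the bulk viscosity $s/4\pi$ for all charges.

The conductivity can be taken over from [11]. At $q=0$ the fluctuations $a_i=\delta A_{iz}$ obey

$$
\Big(\frac{\Delta\lambda_i^2}Pa_i'\Big)'+\frac{\omega^2\lambda_i^2}{4\Delta}a_i=\frac{m\,l_i}P\sum_jl_ja_j . \tag{3.1}
$$

The regular solution at $\omega=0$ with boundary value $a^{(0)}$ is $a_i=a_i^{(0)}-l_i\,(l\cdot a^{(0)})/3\lambda_i$. This is equation (4.25) of [11], and it is easily checked using $(\Delta/P)'=m(xS-1)/P$. The flux through the horizon gives $a^{(0)}\cdot\sigma a^{(0)}=\sum_ih_i^2a_i(1)^2/(16\pi G_3\sqrt m)$. Hence

$$
\sigma=\frac{\mathsf M^2}{16\pi G_3\sqrt m},\qquad \mathsf M_{ij}=h_i\delta_{ij}-\tfrac13l_il_j . \tag{3.2}
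$$

The matrix $\mathsf M$ is invertible, since $\det\mathsf M=2\pi\sqrt m\,T/3$.

The pressure depends only on $\epsilon$, so the charge diffusion modes carry no energy or velocity fluctuation. Current conservation reduces to

$$
\partial_t\delta\rho=\sigma\mathsf H\,\partial_z^2\delta\rho,\qquad \mathsf H_{ij}=T\,\frac{\partial(\mu_i/T)}{\partial\rho_j}\Big|_\epsilon , \tag{3.3}
$$

where $\mu_i$ are the chemical potentials.

At fixed energy we have $T\delta s=-\mu\cdot\delta\rho$, and therefore $2\epsilon^{(2)}=\delta T\delta s+\delta\mu\cdot\delta\rho=\delta\rho\cdot\mathsf H\,\delta\rho$. Setting $\epsilon^{(1)}=0$ in (2.6) gives $\delta\hat\rho=\sqrt m\,\mathsf Mf$. It follows that $\mathsf H=8\pi G_3\,\mathsf M^{-1}\mathsf D\,\mathsf M^{-1}$, and

$$
\sigma\mathsf H=\frac1{2\sqrt m}\,\mathsf M\,\mathsf D\,\mathsf M^{-1}. \tag{3.4}
$$

The four modes are $\omega=-i\,d\,q^2/2\sqrt m+\cdots$, where $d$ is a root of

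$$
3\prod_i(1-k_i-d)+\sum_ik_i\prod_{j\ne i}(1-k_j-d)=0 . \tag{3.5}
$$

This is (1.2). The first eigenvalue in each of the first two rows of table 1 reproduces the corresponding diffusion constant of [2]. The modes with $d=1-k$ change the differences of the charges, so they are absent from the equal charge truncation used there. They are the D1-brane version of the instability of [3].

## 4. Fluctuations in gravity

From now on we make no expansion in $\omega$ or $q$. We consider a solution of the linearized equations proportional to $e^{-i\omega t+iqz}$, with ${\rm Im}\,\omega>0$. By complex conjugation we may take $q\ge0$. We define

$$
\gamma=\frac{q^2}{4m}.
$$

### 4.1 Boundary conditions

**At the horizon.** We impose the ingoing condition. With $t_+=t+\int\sqrt P\,dx/2\Delta$, every component of the perturbation in the coordinates $(t_+,x,z)$ is $e^{-i\omega t_++iqz}$ times a function which is smooth at $x=1$.

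**At the boundary.** We turn off all sources. The perturbations then have expansions in powers of $1/x$ with

$$
\delta\Phi_i,\ \delta\Psi_i={\rm const}+O(x^{-2}),\qquad
\delta\Big(\frac{g_{\mu\nu}}{\prod_i\Phi_i}\Big),\ \delta g_{xx}=O(x^{-3}),\qquad \delta g_{x\mu}=O(1), \tag{4.1}
$$

where $\mu,\nu\in\{t,z\}$. A $1/x$ term in $\delta\Psi_i$ would be an external electric field. A $1/x$ term in $\delta\Phi_i-\delta\Phi_j$ would be a source for a scalar operator. Such a term is absent from every member of the family (2.2), so (4.1) refers to the same theory as the thermodynamics of section 2. We relate (4.1) to the Fefferman-Graham expansion in section 6.

### 4.2 The quadratic action

We choose $\delta g_{xz}=0$ and write

$$
ds^2=-N^2dt^2+a^2(dx+N^xdt)^2+b^2(dz+N^zdt)^2 .
$$

The fluctuations $\chi_i,\varphi,n,\Lambda$ are defined by

$$
\Phi_i=\lambda_i+\chi_i,\qquad b^2=e^\varphi\prod_i\Phi_i,\qquad \frac{b^2}{4a^2}=b^2-m(x+n),\qquad N=(1+\Lambda)\frac b{2a}. \tag{4.2}
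$$

We also use

$$
\psi_i=i\,\delta\Psi_i,\qquad \nu_i=\frac{\partial_z\delta\Psi_i}{2\sqrt m}=\sqrt\gamma\,\psi_i,\qquad \theta=\varphi'+\sum_i\frac{\chi_i'}{\lambda_i}.
$$

The first order variations $\alpha=\delta\ln a$ and $\beta=\delta\ln b$ are related to these by

$$
2\beta=\varphi+\sum_i\frac{\chi_i}{\lambda_i},\qquad n=2x\beta+2E\alpha . \tag{4.3}
$$

Below we drop the index $i$ inside sums. Products of complex amplitudes are understood as Hermitian products.

In appendix A we show that the quadratic Lagrangian is $m(\mathcal K-\mathcal U-\Lambda\,\mathcal C)/16\pi G_3$ up to total derivatives, where

$$
\mathcal C=2(E\theta)'+\theta-(nS)'-\sum\frac{\chi-2l\nu}{\lambda^2}-4\gamma\alpha, \tag{4.4}
$$

$$
\mathcal U=\sum\Big[\frac{E(\chi'^2+\psi'^2)+\gamma\chi^2+\nu^2-n\chi'}{\lambda^2}+\frac{\chi^2-4l\nu\chi}{\lambda^3}\Big]-\frac Pm\theta^2+n'\theta+4\gamma\alpha(\alpha-\beta), \tag{4.5}
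$$

$$
\mathcal K=\frac{\varpi^2}{mP}+\frac P{m\Delta}\Big[\sum\frac{u^2+v^2}{4\lambda^2}-\kappa_x\kappa_z\Big]. \tag{4.6}
$$

The velocities which enter $\mathcal K$ are

$$
u_i=\dot\chi_i-N^x,\qquad v_i=\delta\dot\Psi_i-2\sqrt m\,l_iN^z,\qquad \varpi=P\Big(N^{z\prime}+\frac{\partial_zN^x}{4\Delta}\Big),
$$

$$
\kappa_x=\dot\alpha-\frac{(aN^x)'}a,\qquad \kappa_z=\dot\beta-\frac S2N^x-\partial_zN^z .
$$

The terms $-P\theta^2/m$ and $-\kappa_x\kappa_z$ obstruct positivity, but both can be removed by a choice of gauge. In appendix B we show that we can impose

$$
\theta=0,\qquad \kappa_z=0 \tag{4.7}
$$

while preserving (4.1). The condition $\theta=0$ and the Hamiltonian constraint $\mathcal C=0$ then read

$$
2\beta'=-\sum\frac\chi{\lambda^2},\qquad (nS)'+\sum\frac{\chi-2l\nu}{\lambda^2}+4\gamma\alpha=0 . \tag{4.8}
$$

Appendix B also shows that in this gauge, as $x\to1$,

$$
\chi_i,\ E\chi_i',\ E\psi_i',\ \alpha,\ u_i,\ v_i,\ \varpi,\ E\Lambda'\to0,\qquad n,\ n'\to2\beta_H . \tag{4.9}
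$$

These limits are approached at least as fast as a positive power of $y$. The fields $\psi_i$, $N^z$ and $\Lambda$ stay bounded. For $q\ne0$ we have $\Lambda\to-\beta_H$, while for $q=0$ we have $\beta_H=0$.

### 4.3 The energy identity

Write the shift as a time derivative, $(N^x,N^z)=(\dot Y^x,\dot Y^z)$. Then $\mathcal K$ is a quadratic form in time derivatives. We multiply the equations of motion of $\chi_i,\psi_i,\varphi,n,Y^x,Y^z$ by the conjugate fields, add them, and integrate over $x$. The term $\Lambda\bar{\mathcal C}$ drops out by the constraint.

The integration by parts in $\mathcal K$ leaves boundary terms proportional to $\bar N^x\kappa_z$ and $\bar N^z\varpi$. The first vanishes by (4.7). The second vanishes at the horizon by (4.9). It vanishes at infinity because $N^z=O(x^{-3})$ and $\varpi=O(1)$.

The terms $\mathcal U+\Lambda\mathcal C$ contribute $2\int\mathcal U\,dx-[\mathcal B]_1^\infty$, where at $\theta=0$

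$$
\mathcal B=\sum\frac{\bar\chi(2E\chi'-n)+2E\bar\psi\psi'}{\lambda^2}+2\bar\beta\,(n'+\Lambda-2E\Lambda')-S\Lambda\bar n . \tag{4.10}
$$

At infinity, (4.1) gives $\chi',\psi',\alpha,\Lambda=O(x^{-3})$, $\beta=O(1/x)$ and $n=O(x)$, so $\mathcal B\to0$. At the horizon, (4.9) gives $\mathcal B\to2(1+S_H)|\beta_H|^2$. We therefore obtain

$$
\omega^2K=|\omega|^2\,U, \tag{4.11}
$$

where

$$
K=\int_1^\infty\!dx\Big[\frac{|\varpi|^2}{mP}+\frac P{4m\Delta}\sum\frac{|u|^2+|v|^2}{\lambda^2}\Big],\qquad
U=(1+S_H)|\beta_H|^2+\int_1^\infty\!\mathcal U\,dx . \tag{4.12}
$$

Both integrals converge, and $K\ge0$. It remains to determine the sign of $U$.

## 5. Stability from gravity

In this section we assume $\mathsf D\ge0$. The functional $U$ and the relations (4.3), (4.8) have real coefficients. So $U$ is the sum of its values on the real and imaginary parts of the mode, and we may take the fields to be real.

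For each $i$ define

$$
\langle X\rangle=\int_1^\infty\frac{X\,dx}{\lambda^2},\qquad V[X]=\frac{\langle X^2\rangle}h-\langle X\rangle^2 .
$$

Since $\langle1\rangle=1/h$, the form $V$ is non-negative and is unchanged when a constant is added to $X$.

The argument has three steps. We first extract the thermodynamic form (2.6) from $U$. We then bound the terms which measure the radial variation of the fields. Finally we bound the terms which contain the momentum.

### 5.1 Extracting the thermodynamic Hessian

Let $\tau=n'(\infty)$ and $\tau_0=\tau-2\beta_H$. Define $g_i,f_i,w,Z_i$ and $I$ by

$$
g_i=\nu_i-l_i\beta_H,\qquad f_i=\langle g_i\rangle,\qquad n=2x\beta_H+\tau_0y+w,
$$
$$
Z_i=2l_ig_i-\chi_i-h_i\tau_0,\qquad I=\gamma\int_1^\infty\alpha\,dx . \tag{5.1}
$$

The function $w$ is $O(y)$ at the horizon and bounded at infinity, and $n'=\tau+w'$. In these variables the constraint in (4.8) becomes

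$$
\sum\frac{\lambda w'-w-Z}{\lambda^2}+4\gamma\alpha=0 . \tag{5.2}
$$

The terms in $w$ form the total derivative $(wS)'$. Integrating (5.2) and the first equation of (4.8) gives the first two relations below. The third follows from them and the definition of $Z$:

$$
\sum\langle Z\rangle=4I,\qquad \sum\langle\chi\rangle=2\beta_H,\qquad l\cdot f=2I+2\tau-3\beta_H . \tag{5.3}
$$

For each $i$ we have the identity

$$
\begin{aligned}
\Big\langle\nu^2-n\chi'+\frac{\chi^2-4l\nu\chi}\lambda\Big\rangle
={}&\Big\langle\frac{1-k}hg^2+\frac{Z^2}{2h}+\frac yh\,(Z\chi'+2lg'\chi)-w\chi'\Big\rangle\\
&+\Big\langle2lg\beta_H+k\beta_H^2-2\beta_H\chi+\tau_0Z+\frac h2\tau_0^2\Big\rangle .
\end{aligned} \tag{5.4}
$$

Indeed, with the weight $\lambda^{-2}$ included, the left integrand minus the right integrand is the derivative of

$$
-\frac\chi{\lambda^2}\Big[n-w+\frac yh\Big(Z+\frac\chi2\Big)\Big],
$$

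which vanishes at both ends.

Now sum the second line of (5.4) over $i$ and add the horizon term of (4.12). Using (5.3) and $\sum k/h=4-S_H$, the result is

$$
\beta_H^2+2\beta_H\,l\cdot f+4\tau_0I+2\tau_0^2=\tfrac13(l\cdot f)^2+\tfrac23\tau^2+\tfrac43\tau I-\tfrac43I^2 . \tag{5.5}
$$

We make three further rearrangements.

- We add to $U$ the integral of $w'/3$ times the constraint (5.2). The new term $\frac43\gamma\int\alpha w'$ combines with $\frac43\tau I$ to give $\frac43\gamma\int\alpha n'$.
- We use $\frac43I^2=\frac1{12}\big(\sum\langle Z\rangle\big)^2\le\frac13\sum\langle Z\rangle^2$.
- We substitute $\langle g^2\rangle/h=f^2+V[g]$ and $\langle Z\rangle^2=\langle Z^2\rangle/h-V[Z]$.

These give

$$
U\ge f\cdot\mathsf Df+\tfrac23\tau^2+\sum\Big[(1-k)V[g]+\tfrac13V[Z]+\mathcal R\Big]+U_q, \tag{5.6}
$$

where

$$
\mathcal R=\Big\langle\frac{Z^2}{6h}+Z\Big(\frac{y\chi'}h-\frac{w'}3\Big)+E\chi'^2-w\chi'+\frac{w'(\lambda w'-w)}3\Big\rangle,
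$$

$$
U_q=\sum\Big\langle E\psi'^2+2\sqrt\gamma\,\frac{ly}h\psi'\chi+\gamma\chi^2\Big\rangle+4\gamma\int_1^\infty\alpha\Big(\alpha-\beta+\frac{n'}3\Big)dx . \tag{5.7}
$$

The first two terms of (5.6) have exactly the form (2.6).

### 5.2 The radial terms

Completing two squares, we find

$$
\mathcal R=\Big\langle\frac{(Z+3y\chi'-hw')^2}{6h}+\frac{\lambda+y}6\Big(w'-\frac wy+\frac{3y\chi'}{\lambda+y}\Big)^2+\Big(E-\frac{3y^2}{2h}-\frac{3y^2}{2(\lambda+y)}\Big)\chi'^2\Big\rangle .
$$

Here we have dropped the integral of $(w^2/6\lambda y)'$, which is zero. Since $\lambda+y>2y$,

$$
\mathcal R\ge\Big\langle\Big(E-\frac{3y^2}{2h}-\frac{3y}4\Big)\chi'^2\Big\rangle . \tag{5.8}
$$

**The case $k\le1$.** Both $V$ terms in the square bracket of (5.6) are non-negative. By (2.8) and $h\ge1$, the coefficient of $\chi'^2$ in (5.8) is at least $y/4$.

**The case $1<k\le3/2$.** The term $(1-k)V[g]$ is now negative. Up to a constant, $2lg=Z+\chi$. Also $(k-1)/4k\le1/12$ by (2.7). Therefore

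$$
(k-1)V[g]\le\tfrac1{12}V[Z+\chi]\le\tfrac13V[Z]+\tfrac19V[\chi], \tag{5.9}
$$

where we used $V[Z+\chi]\le4V[Z]+\frac43V[\chi]$.

To bound $V[\chi]$ we change variable to $\eta=h/\lambda\in(0,1)$. The lowest non-zero eigenvalue of the Legendre operator $-\partial_\eta\,\eta(1-\eta)\,\partial_\eta$ is $2$. Hence

$$
h^2V[\chi]=\int_0^1\chi^2d\eta-\Big(\int_0^1\chi\,d\eta\Big)^2\le\frac12\int_0^1\eta(1-\eta)(\partial_\eta\chi)^2d\eta=\frac12\langle y\lambda^2\chi'^2\rangle .
$$

In this case $h>2$, so $\lambda/h\le1+y/2$. The square bracket of (5.6) is then at least $\langle W\chi'^2\rangle$, where

$$
W=E-\tfrac34y^2-\tfrac34y-\tfrac1{18}\,y\,(1+\tfrac y2)^2 .
$$

By (2.8), $W\ge y/6$. Thus in both cases

$$
(1-k)V[g]+\tfrac13V[Z]+\mathcal R\ge\tfrac16\langle y\chi'^2\rangle . \tag{5.10}
$$

### 5.3 The momentum dependent terms

Let $\mathcal N=\sum\langle\chi^2\rangle$. The functional $U_q$ contains the positive term $\gamma\mathcal N$. We show that this term dominates the mixing with the gauge fields and with the metric.

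**Gauge fields.** Since $k/h^2\le1/4$ and $E\ge2y^2$,

$$
E\psi'^2+2\sqrt\gamma\,\frac{ly}h\psi'\chi\ge-\gamma\frac{ky^2}{h^2E}\chi^2\ge-\frac\gamma8\chi^2 . \tag{5.11}
$$

**Metric.** From (4.3), $n'=2(E\alpha)'+2\beta+2x\beta'$. The quantity $E\alpha^2$ vanishes at both ends, so

$$
4\int\alpha\Big(\alpha-\beta+\frac{n'}3\Big)dx=\frac43\int\big[(3+E')\alpha^2-\alpha(\beta-2x\beta')\big]dx\ge-\int\frac{(\beta-2x\beta')^2}{9+3E'}dx .
$$

We apply the Cauchy-Schwarz inequality to the first equation of (4.8). Using $\lambda\ge x$ and $\beta(\infty)=0$, we get

$$
(2x\beta')^2\le4\sum\frac{\chi^2}{\lambda^2},\qquad \beta^2\le\frac{\mathcal N}x .
$$

By (2.8), the denominator $9+3E'$ is at least $12$ and at least $9x$. Therefore

$$
\int\frac{(2x\beta')^2}{9+3E'}dx\le\frac{\mathcal N}3,\qquad \int\frac{\beta^2}{9+3E'}dx\le\frac{\mathcal N}9 .
$$

The triangle inequality now gives

$$
\int\frac{(\beta-2x\beta')^2}{9+3E'}dx\le\frac{4+2\sqrt3}9\,\mathcal N\le\frac56\,\mathcal N . \tag{5.12}
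$$

Combining (5.11) and (5.12), we find $U_q\ge(1-\frac18-\frac56)\gamma\mathcal N=\gamma\mathcal N/24$.

### 5.4 Absence of growing modes

Collecting these estimates, for every $q$ we have

$$
\boxed{\;U\ \ge\ f\cdot\mathsf Df+\frac23\tau^2+\sum_i\int_1^\infty\frac{dx}{\lambda_i^2}\Big[\frac{x-1}6\,\chi_i'^2+\frac{q^2}{96m}\chi_i^2\Big]\ \ge\ 0.\;} \tag{5.13}
$$

When ${\rm Im}\,\omega>0$, the number $\omega^2$ does not lie on the non-negative real axis. Since $K\ge0$ and $U\ge0$, the identity (4.11) forces $K=U=0$. The whole perturbation then vanishes, as we now check.

1. From $U=0$ we get $\chi_i'=0$. Then $\chi_i=0$ by (4.9), and $\beta=0$ by (4.8).
2. From $K=0$ we get $u_i=\varpi=v_i=0$. Together with $N^z(\infty)=0$, these give in turn $N^x=0$, $N^z=0$ and $\delta\Psi_i=0$.
3. The constraint reduces to $(ES\alpha)'+2\gamma\alpha=0$. Its non-zero solutions are unbounded at the horizon, so $\alpha=0$.
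4. The lapse equation (B.3) reduces to $ES\Lambda'=2\gamma\Lambda$. Its non-zero solutions tend to a non-zero constant at infinity, so $\Lambda=0$.

The original mode was therefore pure gauge. This proves the main result.

## 6. Extension to the M2-brane

Let $\Pi=\prod_i\Phi_i$, and introduce a fourth coordinate $z_2$ through

$$
ds_4^2=\Pi^{-1/2}ds^2+\Pi^{1/2}dz_2^2,\qquad X_i=\frac{\Pi^{1/4}}{\Phi_i}. \tag{6.1}
$$

Up to a total derivative, $\sqrt{-g_4}\,R_4=\sqrt{-g}\,[R-\frac18(\partial\ln\Pi)^2]$. It follows that (2.1) is the reduction of

$$
R_4-\frac12\sum_i(\partial\ln X_i)^2-\frac14\sum_iX_i^{-2}F_i^2+4\sum_{i<j}X_iX_j,\qquad X_1X_2X_3X_4=1 . \tag{6.2}
$$

This is the model with four gauge fields and three scalars studied in [3]. The solution (2.2) lifts to its planar four-charge black hole [16].

**Boundary conditions.** Take a flat boundary metric and the Fefferman-Graham coordinate $\varrho$, with $g_{\varrho\varrho}=1/4\varrho^2$. If $\ln X_i=-e_i/\varrho+\cdots$, the Einstein equations fix the metric along the boundary to be $\varrho^2-\frac18\sum e_i^2$ times the Minkowski metric, up to $O(1/\varrho)$.

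We quantize the scalars as operators of dimension one, with the boundary condition obeyed by the backgrounds. This requires the $1/\varrho$ term of $\Phi_i$ to be independent of $i$. In the coordinate $x=\varrho+\sum e_i^2/16\varrho+{\rm const}$, the perturbations then obey (4.1).

**Even modes.** By rotational symmetry we can take the momentum along $z$. The modes which are even under $z_2\to-z_2$ are exactly those of sections 4 and 5.

**Odd modes.** These are obtained by replacing $dz_2\to dz_2+B$ in (6.1) and $A_i\to A_i+c_i(dz_2+B)$. We dualize $A_i$ as before, and dualize the vector $B$ to a scalar $\Omega$. The additional terms in the three dimensional Lagrangian are

$$
-\frac1{2\Pi}\Big[\Big(\partial\Omega-\sum c\,\partial\Psi\Big)^2+\sum\Phi^2(\partial c)^2\Big].
$$

In the absence of sources, $c_i=O(1/x)$, $\Omega=O(1)$ and $\Omega'\to0$ at infinity. For ${\rm Im}\,\omega>0$ the ingoing solutions vanish at the horizon as a positive power of $y$. No boundary terms arise, and the equations of motion give

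$$
\omega^2\!\int\frac{|\Omega|^2+\sum\lambda^2|c|^2}\Delta\,dx=\int\frac{dx}P\Big[4\Delta\Big(|\Omega'|^2+\sum\lambda^2|c'|^2\Big)+\big|iq\Omega-2\sqrt m\;l\cdot c\big|^2+q^2\sum\lambda^2|c|^2\Big].
$$

Hence there is no growing odd mode, whatever the charges.

We conclude that a planar four-charge black hole of (6.2) with $\mathsf D\ge0$ has no growing mode in any channel at any momentum. If $\mathsf D$ has a negative eigenvalue, the corresponding diffusion mode of section 3 grows at small momentum.

## 7. Conclusions

We have obtained the diffusion constants of the D1-brane theory for four arbitrary R-charges. We have proved that no mode of the $U(1)^4$ system grows as long as these constants are non-negative. In particular, the instability found in [2] at $k=3/2$ is the first one that this system meets as a single charge is increased. The same statements hold for the M2-brane model of [3].

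The result has three limitations. First, we have excluded growing modes but have not derived decay estimates. Second, the growing modes outside the stable domain are obtained from the hydrodynamic expansion, as in [2, 6, 7]. Third, the proof concerns only the fields of (2.1) and (6.2). It does not include the pseudoscalars of the M2-brane theory, the higher Kaluza-Klein modes, or fields charged under $U(1)^4$. The restriction to neutral fields cannot be removed in general, since for four equal charges a charged scalar of the $SO(8)$ theory condenses slightly before the thermodynamic instability [17, 18].

It would be interesting to look for a bound similar to (5.13) for spinning D3-branes and M5-branes.

## A. Expansion of the action

Up to total derivatives and the factor $1/16\pi G_3$, the ADM form of the dualized Lagrangian is

$$
Nab\Big[K_{AB}K^{AB}-(K^A{}_A)^2+\sum\frac{(\partial_\perp\Phi)^2+(\partial_\perp\Psi)^2}{2\Phi^2}\Big]-N\mathcal H . \tag{A.1}
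$$

Here $K_{AB}$ is the extrinsic curvature of a constant $t$ slice, $\partial_\perp$ is the derivative along its unit normal, and

$$
\mathcal H=2\Big(\frac{b'}a\Big)'+2\partial_z\Big(\frac{\partial_za}b\Big)+\sum\frac{b^2(\Phi'^2+\Psi'^2)+a^2\big[(\partial_z\Phi)^2+(\partial_z\Psi)^2\big]}{2ab\,\Phi^2}-\sum_{i<j}\frac{4ab}{\Phi_i\Phi_j}.
$$

The bracket in (A.1) is already of second order. In an orthonormal frame, the components of $NK_{AB}$ are $\kappa_x$, $\kappa_z$ and $-\sqrt\Delta\,\varpi/P$. Since $ab/N=P/2\Delta$ on the background, we obtain (4.6).

For the potential term define

$$
M=m(x+n),\qquad \hat\Delta=b^2-M,\qquad \hat S=\sum\frac1\Phi,\qquad \hat\theta=\varphi'+\sum\frac{\chi'}\Phi .
$$

Then $N\mathcal H=(1+\Lambda)C$ with $C=\hat\Delta^{1/2}\mathcal H$. We substitute

$$
(b^2)'=b^2(\hat S+\hat\theta),\qquad \frac{b'}a=\hat\Delta^{1/2}(\hat S+\hat\theta),\qquad \hat S'=-\sum\frac{1+\chi'}{\Phi^2},\qquad \sum_{i<j}\frac2{\Phi_i\Phi_j}=\hat S^2-\sum\frac1{\Phi^2}.
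$$

The scalar potential cancels, leaving the exact expression

$$
\begin{aligned}
C={}&(2\hat\Delta\hat\theta-M\hat S)'-b^2\hat\theta^2+M'\hat\theta+2\hat\Delta^{1/2}\partial_z\Big(\frac{\partial_za}b\Big)\\
&+\sum\frac{\hat\Delta(\chi'^2+\Psi'^2)-M\chi'+\frac14(\partial_z\chi)^2+\frac14(\partial_z\Psi)^2}{\Phi^2}.
\end{aligned} \tag{A.2}
$$

We now put $\partial_z\Psi=2\sqrt m\,(l+\nu)$ and expand. The zeroth order vanishes because $(xS)'=\sum l^2/\lambda^2$. The first order is $m\,\mathcal C$, with $\mathcal C$ given by (4.4).

At second order we drop the total derivative in (A.2). The terms $M'\hat\theta$ and $-M\sum\chi'/\Phi^2$ give $m$ times

$$
n'\theta-\sum\frac{n\chi'}{\lambda^2}+\sum\chi\chi'\Big(\frac1{\lambda^2}-\frac{2l^2}{\lambda^3}\Big).
$$

The last sum integrates by parts to $\sum\chi^2(\lambda^{-3}-3l^2\lambda^{-4})$. The term in $(\partial_z\Psi)^2$ gives $m$ times

$$
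\sum\Big(\frac{\nu^2}{\lambda^2}-\frac{4l\nu\chi}{\lambda^3}+\frac{3l^2\chi^2}{\lambda^4}\Big).
$$

Since $\delta\ln\hat\Delta^{1/2}=\beta-\alpha$, the term in $\partial_za$ gives $q^2\alpha(\alpha-\beta)$ after an integration by parts in $z$. The remaining terms are already quadratic, and the sum is $m\,\mathcal U$.

## B. Gauge fixing and behaviour at the horizon

Let $\mathfrak s=-i\omega/4\pi T$, so that ${\rm Re}\,\mathfrak s>0$. We write $\mathcal F_{\mathfrak s}$ for the functions of the form $y^{\mathfrak s}$ times a function smooth at $y=0$. We call a quantity *small* if it is $O(y^\delta)$ for some $\delta>0$.

In the coordinates $(t,x,z)$ the ingoing condition implies

$$
\delta\Phi_i,\ \delta\Psi_i,\ \delta g_{\mu\nu}\in\mathcal F_{\mathfrak s},\qquad \delta g_{x\mu}\in\mathcal F_{\mathfrak s-1},\qquad \delta g_{xx}\in\mathcal F_{\mathfrak s-2}.
$$

In particular $u_i$, $v_i$ and $\kappa_z$ are small. These three quantities are invariant under the spatial diffeomorphisms $\xi^x,\xi^z$.

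**The spatial gauge.** We first remove $\delta g_{xz}$ by solving $P\xi^{z\prime}=-\delta g_{xz}$ with $\xi^z(\infty)=0$. The solution is $O(x^{-3})$ at infinity. At the horizon it is a constant plus an element of $\mathcal F_{\mathfrak s}$. After this step, $\theta\in\mathcal F_{\mathfrak s-1}$ at the horizon and $\theta=O(x^{-4})$ at infinity.

The remaining spatial diffeomorphisms obey $\xi^{z\prime}=-\partial_z\xi^x/4\Delta$. They act as $\chi_i\to\chi_i+\xi^x$ and $\varphi\to\varphi+2\partial_z\xi^z$. So we can set $\theta=0$ by solving

$$
ES\,\xi^{x\prime}+2\gamma\,\xi^x=-E\theta . \tag{B.1}
$$

The function $ES$ is positive for $x>1$, has a simple zero at $x=1$, and grows as $x^3$. Integrating (B.1) outwards from the horizon gives $\xi^x\in\mathcal F_{\mathfrak s}$, with $\xi^x={\rm const}+O(x^{-2})$ at infinity. We again take $\xi^z(\infty)=0$, which gives $\xi^z=O(x^{-3})$. Both steps preserve (4.1).

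Let $\beta_H$ be the total horizon value of $\partial_z\xi^z$. It vanishes if $q=0$. We now have

$$
\chi_i,\quad \beta-\beta_H,\quad \nu_i-l_i\beta_H\in\mathcal F_{\mathfrak s},\qquad \psi_i',\ \alpha\in\mathcal F_{\mathfrak s-1}.
$$

The first equation of (4.8) improves this to $\beta-\beta_H\in\mathcal F_{\mathfrak s+1}$. In the second equation the terms in $\beta_H$ cancel, so $(2ES\alpha)'+4\gamma\alpha\in\mathcal F_{\mathfrak s}$. The coefficient of $y^{\mathfrak s-1}$ in $\alpha$ is multiplied here by $2\mathfrak s\,(ES)'_H+4\gamma$, which has positive real part. That coefficient must therefore vanish, and $\alpha\in\mathcal F_{\mathfrak s}$. This proves the statements about $\chi_i,\psi_i,\alpha,n$ in (4.9).

**A first order operator.** The remaining steps all involve

$$
\mathcal D=ES\,\partial_x-2\gamma .
$$

Its homogeneous solution $\phi_0$ behaves as $y^{2\gamma/(ES)'_H}$ at the horizon and tends to a non-zero constant at infinity. The general solution of $\mathcal D\phi=j$ is $\phi=\phi_0\int j\,dx/(ES\phi_0)$. From this formula we read off two facts.

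- (a) If $yj$ is small, then $y\phi$ and $y^2\phi'$ are small.
- (b) If $j$ is small, then $y\phi'$ is small and $\phi$ is bounded. If in addition $\gamma>0$, then $\phi$ is small.

**The time slicing.** The background is static, so a shift $t\to t+\xi^t$ does not change the spatial metric or the scalars. It changes $N^x$ by $-4\Delta^2\xi^{t\prime}/P$ and $N^z$ by $-\Delta\,\partial_z\xi^t/P$. Hence

$$
\kappa_z\to\kappa_z+\frac{2m\Delta}P\,\mathcal D\xi^t . \tag{B.2}
$$

We set $\kappa_z=0$ by integrating inwards with $\xi^t(\infty)=0$. Initially $\kappa_z=O(1/x)$, so $\xi^t=O(x^{-3})$ and (4.1) is preserved. By (a), the changes in $N^x$ and $N^z$ are small at the horizon. Thus $u_i$ and $v_i$ remain small and $N^z$ remains bounded.

**The lapse.** The field $n$ enters $\mathcal K$ only through $\kappa_x$, which multiplies $\kappa_z$. In the gauge (4.7) its equation of motion is therefore

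$$
\mathcal D(\Lambda+\beta_H)=2\gamma(\beta-\beta_H-2\alpha)+E\sum\frac{\chi'}{\lambda^2}. \tag{B.3}
$$

The right hand side is small. By (b), $\Lambda$ is bounded and $E\Lambda'$ is small, and $\Lambda\to-\beta_H$ when $q\ne0$.

**The momentum constraints.** Varying $N^x$ and $N^z$ in (4.6) and then setting $\kappa_z=0$ gives

$$
S\kappa_x=\frac{\partial_z\varpi}P+\sum\frac u{\lambda^2},\qquad \frac{2\Delta}P\varpi'+\partial_z\kappa_x+\sqrt m\sum\frac{lv}{\lambda^2}=0 .
$$

Eliminating $\kappa_x$, we obtain

$$
\mathcal D\varpi=-\frac P{2m}\sum\frac{iq\,u+\sqrt m\,S\,l\,v}{\lambda^2}. \tag{B.4}
$$

By (b), $\varpi$ is small when $q\ne0$. When $q=0$, $\varpi/P$ is the field strength of the Kaluza-Klein vector $(\delta g_{tz}\,dt+\delta g_{xz}\,dx)/P$. It is gauge invariant, and it lies in $\mathcal F_{\mathfrak s}$ because $dt\wedge dx=dt_+\wedge dx$. This completes the derivation of (4.9).
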